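# A short real-variable proof of the quadratic bound for superlevel sets of the frequency in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster proved that if a harmonic function on a Lipschitz surface has frequency at most $\Lambda$, then the set where its frequency at scale $r$ exceeds a fixed constant has area $O(\Lambda^2r^2)$. We give a short proof by integration by parts. It uses no isothermal coordinates, no monotonicity formula, and no counting or factoring of zeros. The same proof allows a bounded drift, where it improves Foster's bound $C_\varepsilon\Lambda^{2+\varepsilon}r^2$ to the sharp $C\Lambda^2r^2$. Propagation of smallness for gradients follows as a corollary.

## 1. The theorem

Write $B_r(x)$ for a Euclidean disc, $B_r=B_r(0)$, $|E|$ for area, and $\langle f\rangle_E$ for the mean of $f$ over $E$. Let $u\in W^{1,2}(B_2)$ be a nonconstant weak solution of
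$$\operatorname{div}(A\nabla u)+b\cdot\nabla u=0. \tag{1}$$
Here $A$ is symmetric and $\lambda$-Lipschitz, $\lambda^{-1}I\le A\le\lambda I$, and $b$ is measurable with $|b|\le\lambda$. The equation $\Delta_gu=0$ for a Lipschitz metric $g$ is the case $A=\sqrt{\det g}\,g^{-1}$, $b=0$. Symmetry is no restriction, since a Lipschitz antisymmetric part only changes $b$.

Let $S=S(x)$ be a continuous matrix field with $\|S\|,\|S^{-1}\|\le\lambda$. Whenever $x+SB_{2r}\subset B_2$, define the frequency by
$$N(x,r)=\log_2\frac{\langle f\rangle_{x+SB_{2r}}}{\langle f\rangle_{x+SB_r}},\qquad f(y)=|S(x)^{T}\nabla u(y)|^2. \tag{2}$$
The choice $S=I$ is the definition in [F, §2]. The choices $S=g^{-1/2}$ and $S=A^{1/2}$ give the variant in the footnote there, in which the operator is first normalized at $x$.

**Theorem 1.** *Let $\Lambda\ge1$, and assume the frequency bound*
$$\langle|\nabla u|^2\rangle_{B_2}\le 2^\Lambda\langle|\nabla u|^2\rangle_{B_1}.$$
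*Then for all $0<s<2$, $0<c\le1$ and $r>0$,*
$$\big|\{x\in B_s: N(x,r)>c\}\big|\le C(\lambda,s)\,c^{-2}\Lambda^2r^2 .$$

The case $\Delta_gu=0$, $s=1/2$ is Foster's main theorem [F, Theorem 1], here with an arbitrary threshold $c$. Foster also takes $\Lambda$ large. Section 6 shows that a lower bound on $\Lambda$ is necessary.

### Previous results

For effective critical sets, Cheeger, Naber and Valtorta [CNV] proved a volume bound of order $r^{2-\varepsilon}$. Naber and Valtorta [NV] obtained $C^{\Lambda^2}r^2$ in all dimensions and $C^\Lambda r^2$ in the plane. Foster [F] proved the planar bound $C\Lambda^2r^2$, showed that it is sharp, and obtained $C_\varepsilon\Lambda^{2+\varepsilon}r^2$ for (1).

Foster's is the only proof I know of. It has four parts:

- It constructs isothermal charts with derivative bounds from the Beltrami equation.
- It transfers the hypothesis to each chart by almost monotonicity of the frequency.
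- It factors the holomorphic gradient, using Han's bound [H] on the number of zeros.
- It estimates the frequency of the polynomial factor and of the zero-free factor separately.

For (1), it also uses J. Zhu's count of critical points [JZ], a gradient lower bound of Alessandrini, and BMO estimates.

The recent theorems of Shen and Zhuge [SZ] and of Foster, Greilhuber, Jiang and Wang [FGJW] bound the Hausdorff measure of critical sets in higher dimensions. They rely on analyticity and do not cover Lipschitz metrics.

### What is new

We replace all the steps above by two inequalities for the single function
$$q=1+\frac{|D^2u|}{|\nabla u|}.$$
They are
$$\int_Eq\le C\Lambda|E|^{1/2}\qquad\text{and}\qquad N(x,r)\le Cr\,\langle q\rangle_{B_{Cr}(x)} .$$
Integrating the second over $E=\{N>c\}$ and using the first gives $c|E|\le Cr\Lambda|E|^{1/2}$, which is the theorem. Both inequalities hold because $\log|\nabla u|$ is subharmonic up to bounded errors. The drift is one more such error, so the loss $\Lambda^\varepsilon$ disappears. To my knowledge this proof and the sharp bound with drift are new.

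Several underlying ideas are known. An equation for the logarithm of the gradient in the plane goes back to Alessandrini [A], and regularized logarithms also appear in [SZ, FGJW]. Freezing coefficients in the fundamental solution is Levi's classical method. The role of the weak $L^2$ bound for $1/|x|$ was identified in [F].

### Conventions

Besides the Poincaré and Sobolev inequalities, we quote only standard interior regularity [GT, Theorems 8.8 and 9.11, Lemma 9.16]. Solutions of (1) belong to $W^{2,4}_{\rm loc}\subset C^1$, and
$$\sup_{B_t}|\nabla u|\le C(\lambda,t)\|\nabla u\|_{L^2(B_2)}\qquad(t<2). \tag{3}$$

Replacing $A$ by $A/\sqrt{\det A}$ changes only $b$ and $\lambda$. We therefore **assume $\det A=1$**. Constants, including those in $O(\cdot)$ and $\asymp$, depend only on $\lambda$ and the fixed radii $s,t$. They never depend on the parameter $\varepsilon$ below.

## 2. The logarithm of the gradient is a subsolution

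For $0<\varepsilon\le1/2$, put
$$P=\partial_2u,\quad Q=(A\nabla u)_1,\quad F=(P,Q),\quad W=|F|^2+\varepsilon,\quad v=\tfrac12\log W .$$
The vector $F$ is obtained from $\nabla u$ by a Lipschitz matrix with Lipschitz inverse. Hence $F,v\in W^{1,4}_{\rm loc}$, and
$$|F|\asymp|\nabla u|,\qquad 1+|\nabla F|/|F|\asymp q\quad\text{where }F\ne0. \tag{4}$$

**Lemma 2.** *There are a vector field $X$ and a function $m\in L^2_{\rm loc}$ such that*
$$\operatorname{div}(A\nabla v+X)=m\ge0,\qquad |X|\le C. \tag{5}$$
*Moreover,*
$$|\nabla v|\le\frac{|F||\nabla F|}{W}\le C(1+|\nabla v|). \tag{6}$$

*Proof.* Let $J(\xi_1,\xi_2)=(\xi_2,-\xi_1)$. Equation (1) says that $J\nabla Q=\partial_2(A\nabla u)+(0,\,b\cdot\nabla u)$. This gives the first of the approximate Cauchy–Riemann equations
$$A\nabla P=J\nabla Q+O(|F|),\qquad A\nabla Q=-J\nabla P+O(|F|).$$
The second follows by applying $AJ$ to the first, since $AJA=J$ and $J^2=-I$. As $\nabla v=(P\nabla P+Q\nabla Q)/W$, we get
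$$A\nabla v=T+O(1),\qquad T=\frac{P\,J\nabla Q-Q\,J\nabla P}{W}.$$
Now (6) follows from the identity $|\nabla v|^2+|T|^2=|F|^2|\nabla F|^2/W^2$.

The fields $J\nabla P$ and $J\nabla Q$ are divergence free, so
$$\operatorname{div}T=\Big(\frac{W-2P^2}{W^2}+\frac{W-2Q^2}{W^2}\Big)\nabla P\cdot J\nabla Q=\frac{2\varepsilon}{W^2}\,\nabla P\cdot J\nabla Q .$$
The first Cauchy–Riemann equation gives
$$\nabla P\cdot J\nabla Q\ge\lambda^{-1}|\nabla P|^2-C|F||\nabla P|\ge-C|F|^2 .$$
Since $\varepsilon|F|^2\le W^2$, we have $\operatorname{div}T\ge-C_0$ for a constant $C_0$. Take $X(y)=T(y)-A\nabla v(y)+C_0y$. ∎

We will use the fundamental solution with coefficients frozen at a point $a$. Put
$$\rho_a(y)=|A(a)^{-1/2}(y-a)|\asymp|y-a|.$$
Since $\det A(a)=1$, we have $\operatorname{div}(A(a)\nabla\log\rho_a)=2\pi\delta_a$.

The next lemma replaces the sub-mean value property. Its two parts are forms of the weak Harnack inequality and the local maximum principle. For Lipschitz coefficients, one test function proves both.

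**Lemma 3.** *There is $r_0(\lambda)>0$ such that the following holds for every disc $B=B_r(a)$ with $r\le r_0$ that is compactly contained in the domain of $u$.*

*(a) If $v\le0$ on $B$, then $\langle|v|\rangle_{B_{r/\lambda}(a)}\le C(|v(a)|+1)$.*

*(b) In all cases, $v(a)\le\langle v\rangle_B+Cr\langle1+|\nabla v|\rangle_B$.*

*Proof.* Write $\rho=\rho_a$ and $R=r/\sqrt\lambda$. The ellipse $\{\rho<R\}$ lies between $B_{r/\lambda}(a)$ and $B$. Define
$$\phi=\log(R/\rho)-1+\rho/R\ \ge0$$
on this ellipse, and $\phi=0$ outside it. Both $\phi$ and $\nabla\phi$ vanish on its boundary. Also $|\nabla\phi|\le C/\rho$, $|D^2\phi|\le C/\rho^2$ and $|A-A(a)|\le C\rho$. Splitting $A=A(a)+(A-A(a))$ therefore gives
$$\operatorname{div}(A\nabla\phi)=2\pi(K-\delta_a),\qquad 2\pi K=\Big(\frac1{R\rho}+O\Big(\frac1\rho\Big)\Big)\mathbf 1_{\{\rho<R\}}.$$
If $r_0$ is small, then $K\asymp1/(r|y-a|)$ on the ellipse. Since $\phi$ has compact support, $\int K=1$.

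Test (5) with $\phi$, which is allowed because $\phi\in W^{1,4/3}$ and $v\in W^{1,4}$. We obtain
$$0\le\int m\phi=2\pi\Big(\int Kv-v(a)\Big)-\int X\cdot\nabla\phi .$$
Hence $v(a)\le\int Kv+Cr$. Part (a) follows from the lower bound on $K$.

For (b), put $w=|v-\langle v\rangle_B|$ and $z=y-a$. The field $z/|z|-z/r$ vanishes on $\partial B$, has length at most $1$, and has divergence $1/|z|-2/r$. Integration by parts and Poincaré's inequality give
$$\int_B\frac{w}{|z|}\le\int_B|\nabla w|+\frac2r\int_Bw\le C\int_B|\nabla v| .$$
Thus $\int Kv-\langle v\rangle_B\le\int Kw\le Cr\langle|\nabla v|\rangle_B$. ∎

## 3. The integral estimate

**Proposition 4.** *Let $0<s<t\le2$ and $\Lambda\ge1$. Suppose that $u$ solves (1) in $B_t$ and*
$$0<\sup_{B_t}|\nabla u|\le e^\Lambda\sup_{B_s}|\nabla u|.$$
*Then*
$$\int_{B_s}\log\frac{\sup_{B_t}|\nabla u|}{|\nabla u|}\le C\Lambda. \tag{7}$$
*In particular, $\nabla u\ne0$ almost everywhere in $B_s$. Moreover, for every measurable $E\subset B_s$,*
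$$\int_Eq\le C\Lambda|E|^{1/2}. \tag{8}$$

*Proof.* Normalize $\sup_{B_t}|F|=1/2$, so that $v\le0$. Fix concentric discs $B_s\Subset D\Subset D'\Subset B_t$.

*Step 1: $v$ and $m$ have $L^1$ norm $O(\Lambda)$.* Fix $r\le r_0$ with $2r<\operatorname{dist}(D',\partial B_t)$. Cover $D'$ by a bounded number of discs of radius $r/(4\lambda)$ centered in $D'$. By hypothesis, one of them contains a point where $|v|\le C\Lambda$.

Whenever a disc of the cover contains such a point, Lemma 3(a) bounds the mean of $|v|$ by $C'\Lambda$ on that disc and on every disc of the cover that meets it. Those discs then contain points where $|v|\le C'\Lambda$. Since $D'$ is connected, a bounded number of repetitions gives
$$\int_{D'}|v|\le C\Lambda .$$
Letting $\varepsilon\to0$ proves (7). Next, test (5) with a nonnegative $\zeta\in C_c^\infty(D')$ equal to $1$ on $D$:
$$\int_Dm\le\int v\operatorname{div}(A\nabla\zeta)-\int X\cdot\nabla\zeta\le C\Lambda .$$

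*Step 2: subtract the potential of $m$.* Define
$$U(y)=\frac1{2\pi}\int_D\log\rho_a(y)\,m(a)\,da,\qquad h=v-U .$$
Then $\|h\|_{L^1(D)}\le C\Lambda$, and $h\in W^{1,2}(D)$ because $m\in L^2(D)$. In $D$ we have $\operatorname{div}(A\nabla U)=m+\operatorname{div}Y$, where
$$Y(y)=\frac1{2\pi}\int_D\big(A(y)-A(a)\big)\nabla\log\rho_a(y)\,m(a)\,da .$$
Since $A$ is Lipschitz, the kernel in this integral is bounded. Therefore
$$\operatorname{div}(A\nabla h+X+Y)=0,\qquad |X+Y|\le C\Lambda .$$

Take a cutoff $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on $B_s$, and put $Z=\|\nabla(\eta^3h)\|_2$. Testing with $\eta^6h$ gives Caccioppoli's inequality $Z\le C\|\eta^2h\|_2+C\Lambda$. By the Hölder and Sobolev inequalities,
$$\|\eta^2h\|_2\le\|h\|_{L^1(D)}^{1/3}\|\eta^3h\|_4^{2/3}\le C\Lambda^{1/3}Z^{2/3}.$$
It follows that $\|\nabla h\|_{L^2(B_s)}\le Z\le C\Lambda$.

*Step 3: integrate over $E$.* Splitting the integral at $|y-a|=|E|^{1/2}$ shows that $\int_E|y-a|^{-1}dy\le C|E|^{1/2}$ for every $a$. Hence
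$$\int_E|\nabla v|\le|E|^{1/2}\|\nabla h\|_{L^2(B_s)}+C\int_Dm(a)\int_E\frac{dy}{|y-a|}\,da\le C\Lambda|E|^{1/2}.$$
By (6), the integral of $1+|F||\nabla F|/W$ over $E$ obeys the same bound. Let $\varepsilon\to0$. Monotone convergence and (4) give (8). ∎

## 4. Proof of Theorem 1

Fix radii $\max(s,1)<s'<t<2$. By (3) and the hypothesis,
$$\sup_{B_t}|\nabla u|\le e^{C\Lambda}\sup_{B_1}|\nabla u|.$$
So (8) holds for subsets of $B_{s'}$. Put $R=2\lambda r$. We may assume $R\le r_0$ and $2R<s'-s$. Otherwise $r$ is bounded below, and the theorem is trivial because $\Lambda/c\ge1$.

We claim that, for $x\in B_s$,
$$N(x,r)\le C_1\theta(x),\qquad\text{where }\ \theta(x)=r\,\langle q\rangle_{B_{2R}(x)} . \tag{9}$$
Let $B=B_R(x)$, $\mathcal E=x+SB_r$ and $\mathcal E'=x+SB_{2r}$. Both ellipses lie in $B$ and have area $\asymp r^2$. We use Poincaré's inequality in the following form. If $G$ is a disc of radius $\asymp r$, then the means of a function $w$ over two subsets of $G$ of area $\asymp r^2$ differ by at most $Cr\langle|\nabla w|\rangle_G$.

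By (4) and (6), $1+|\nabla v|\le Cq$. For every $a\in B$, Lemma 3(b) and Poincaré's inequality on $B_{2R}(x)$ therefore give
$$v(a)\le\langle v\rangle_{B_R(a)}+C\theta\le\langle v\rangle_{\mathcal E}+C\theta .$$
Since $W=e^{2v}$, Jensen's inequality yields $\sup_BW\le e^{C\theta}\langle W\rangle_{\mathcal E}$. Let $\varepsilon\to0$. The function $f$ in (2) is comparable to $|F|^2$, so
$$\sup_Bf\le Ce^{C\theta}\langle f\rangle_{\mathcal E}.$$
Also $|\nabla f|\le Cqf$. Poincaré's inequality on $B$ now gives
$$\langle f\rangle_{\mathcal E'}\le\langle f\rangle_{\mathcal E}+C\theta\sup_Bf\le\big(1+C\theta e^{C\theta}\big)\langle f\rangle_{\mathcal E}\le e^{2C\theta}\langle f\rangle_{\mathcal E}.$$
This proves (9).

The set in Theorem 1 is thus contained in $E=\{x\in B_s:C_1\theta(x)>c\}$. Apply Fubini's theorem, and then (8) to the translates $E+z\subset B_{s'}$:
$$c|E|\le C_1\int_E\theta=\frac{C_1r}{|B_{2R}|}\int_{B_{2R}}\Big(\int_{E+z}q\Big)dz\le Cr\Lambda|E|^{1/2}.$$
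Hence $|E|\le Cc^{-2}\Lambda^2r^2$. ∎

## 5. A corollary: propagation of smallness

Proposition 4 also gives Foster's second theorem [F, Theorem 2], now with a drift. Y. Zhu [YZ] proved the drift-free statement independently, and his result allows Hölder coefficients. Both earlier proofs use quasiconformal maps and factorization.

The $\delta$-dimensional Hausdorff content of a set is the infimum of $\sum r_j^\delta$ over its covers by discs of radii $r_j$.

**Corollary 5.** *Let $u$ solve (1) in $B_1$ with $\sup_{B_1}|\nabla u|=1$. Let $1/2\le s<1$ and $\delta,\beta>0$. Suppose $|\nabla u|\le\sigma$ on a set $E\subset B_s$ of $\delta$-dimensional Hausdorff content at least $\beta$. Then*
$$\sup_{B_s}|\nabla u|\le e\,\sigma^\gamma,\qquad\gamma=\gamma(\lambda,s,\delta,\beta)>0.$$

*Proof.* Constants may now depend on $\delta$ and $\beta$. We may assume that the supremum is positive, and we write it as $e^{1-\Lambda}$ with $\Lambda\ge1$. Proposition 4 applies with $t=1$. Extend $q$ by zero outside $B_s$.

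Call a dyadic square of side $\ell\le1$ *bad* if the integral of $q$ over it exceeds $M\Lambda\ell^{1+\delta/4}$. Applying (8) to their union shows that there are at most $CM^{-2}\ell^{-\delta/2}$ bad squares of side $\ell$. Surround each bad square by the concentric disc of radius $2\ell$. The $\delta$-th powers of all these radii sum to at most $CM^{-2}$. Fix $M$ so that this is less than $\beta$.

Some $a\in E$ then lies in none of these discs. For each dyadic $\ell\le1$, the disc $B_\ell(a)$ meets at most nine squares of side $\ell$, and none of them is bad. Summing over dyadic annuli gives
$$\int\frac{q(y)}{|y-a|}\,dy\le\int q+18M\Lambda\sum_{j\ge0}2^{-j\delta/4}\le C\Lambda .$$

For $w\in W^{1,4}(B_s)$, the pointwise Poincaré inequality [GT, Lemma 7.16] states that
$$|w(a)-\langle w\rangle_{B_s}|\le C\int_{B_s}\frac{|\nabla w(y)|}{|y-a|}\,dy .$$
Apply it to $w=\frac12\log(|\nabla u|^2+\varepsilon)$. Here $|\nabla w|\le q$, and $\langle w\rangle_{B_s}\ge-C\Lambda$ by (7). Letting $\varepsilon\to0$ gives $\sigma\ge|\nabla u(a)|\ge e^{-C\Lambda}$. Thus $e^{1-\Lambda}\le e\,\sigma^{1/C}$. ∎

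## 6. Remarks on the hypotheses

**A lower bound on $\Lambda$ is necessary in Theorem 1.** In polar coordinates $(\rho,\alpha)$, take
$$g=\psi'(\rho)^2d\rho^2+\psi(\rho)^2d\alpha^2,\qquad u=\psi(\rho)^2\cos2\alpha .$$
Here $\psi$ is smooth on $[0,2]$, $\psi'>0$, $\psi(\rho)=\rho$ on $[0,1]$, and $\psi-1$ is small in $W^{1,2}(1,2)$. Then $\Delta_gu=0$, and $2^{N(0,1)}$ is close to $(1+2\log2)/4<1$. So $N(0,1)\le\Lambda$ for every $\Lambda>0$. But $u=x_1^2-x_2^2$ in $B_1$, so $N(x,r)>1$ on $B_r$ for all small $r$.

**Ellipses in the hypothesis.** Suppose the bound $N(0,1)\le\Lambda$ is imposed with $S(0)\ne I$. The substitution $y=S(0)z$ reduces this case to Theorem 1. It gives the estimate on every compact part of the ellipse $S(0)B_2$ on which the hypothesis is made.

**The set $E$ in Corollary 5 must stay away from $\partial B_1$.** This condition is explicit in [YZ] and left implicit in [F]. For $\delta<1$, take a closed subset $\Gamma$ of the unit circle with zero length and positive $\delta$-content. By Fatou's theorem, some nonzero holomorphic function, continuous on the closed disc, vanishes on $\Gamma$. It is the complex gradient of a harmonic function, and it tends to zero uniformly on $t\Gamma$ as $t\uparrow1$.
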